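# A short proof of reducibility for Klein–Gordon equations with maximal order perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a complete elementary proof of the reducibility theorem of Berti, Feola, Procesi and Terracina. It includes the tame estimates, the eigenvalue bounds and the explicit set of frequencies. We use no pseudodifferential calculus, Egorov theorem or Bony decomposition. The proof also shows that one smallness condition suffices for all Sobolev indices.

## 1. The theorem and its context

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $m>0$ and $\omega\in\Lambda=[-\frac12,\frac12]^\nu$. Consider

$$\psi_{tt}-\psi_{xx}+m\psi+a_2(\omega t,x)\psi_{xx}+a_1(\omega t,x)\psi_x+a_0(\omega t,x)\psi=0,\qquad x\in\mathbb T. \tag{1}$$

The coefficients $a_i(\varphi,x)\in C^\infty(\mathbb T^{\nu+1},\mathbb R)$ are even in $\varphi$. In $x$, the functions $a_0,a_2$ are even and $a_1$ is odd. Put

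$$\varepsilon_s=\max_i\|a_i\|_{H^s},\qquad D=\sqrt{m-\partial_x^2},\qquad D_j=\sqrt{m+j^2},\qquad |\ell|=\sum|\ell_i|,\qquad \langle\ell\rangle=\max(1,|\ell|),$$

$$\mathcal C_\kappa(\psi,v)=2^{-1/2}(\kappa D\psi-iv,\ \kappa D\psi+iv).$$

We regard (1) as a first order system for $U=\mathcal C_1(\psi,\psi_t)\in H^s(\mathbb T,\mathbb C^2)$.

Let $S(u^+,u^-)=(u^-,u^+)$. A family of operators $A(\varphi)$ has **type $\pm$** if it commutes with $U\mapsto S\bar U$ and with the reflection $x\mapsto-x$, and if $SA(\varphi)=\pm A(-\varphi)S$. Thus type $+$ means real-to-real, parity preserving and reversibility preserving. Types multiply under composition.

**Theorem.** *Fix $\tau>2\nu+4$ and $s_0>(\nu+3)/2$. There are $\mu,\delta,C>0$ such that the following holds whenever $0<\gamma<\frac12$ and*

$$\gamma^{-7/2}\varepsilon_{s_0+\mu}\le\delta. \tag{2}$$

*(a) There are Lipschitz functions $\kappa,r_{j,\eta}:\Lambda\to\mathbb R$, for $j\ge0$ and $\eta=\pm$, with $r_{0,-}=r_{0,+}$ and*

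$$\sup|\kappa-1|+\gamma\operatorname{Lip}\kappa\le C\varepsilon_{s_0+\mu},\qquad \sup|r_{j,\eta}|+\gamma^{3/2}\operatorname{Lip}r_{j,\eta}\le \frac{C\varepsilon_{s_0+\mu}}{\gamma^{2}\langle j\rangle},$$

*for which (b) and (c) hold with $\lambda_{j,\eta}=\kappa D_j+r_{j,\eta}$.*

*(b) Let $\mathcal G\subset\Lambda$ be the closed set defined by*

$$\begin{aligned}
&\text{(G1)}&|\omega\cdot\ell|&\ge2\gamma|\ell|^{-\nu}&&(\ell\ne0),\\
&\text{(G2)}&|\omega\cdot\ell-\kappa j|&\ge2\gamma\langle\ell\rangle^{-\tau}&&(j\ge1),\\
&\text{(G3)}&|\omega\cdot\ell+\lambda_{j,\eta}+\lambda_{k,\eta}|&\ge2\gamma\langle\ell\rangle^{-\tau},\\
&\text{(G4)}&|\omega\cdot\ell+\lambda_{j,\eta}-\lambda_{k,\eta}|&\ge2\gamma^{3/2}\langle\ell\rangle^{-\tau}&&((\ell,j)\ne(0,k)),
\end{aligned}$$

*where $\ell\in\mathbb Z^\nu$, $j,k\ge0$ and $\eta=\pm$. Then $|\Lambda\setminus\mathcal G|\le C\gamma$.*

*(c) For $\omega\in\mathcal G$ there is an invertible family $\mathfrak F(\varphi)$ of type $+$ such that, for every $s\ge s_0$,*

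$$\|\mathfrak F^{\pm1}h\|_{H^s}\le C_s\big(\|h\|_{H^s}+\gamma^{-7/2}\varepsilon_{s+\mu}\|h\|_{H^{s_0}}\big). \tag{3}$$

*This holds on $\mathbb T$, uniformly in $\varphi$, and also on $\mathbb T^{\nu+1}$. A function $U$ solves (1) if and only if $(z^+,z^-)=\mathfrak F(\omega t)U$ solves $\partial_tz^\pm=\pm i\mathfrak Dz^\pm$, where*

$$\mathfrak D\cos jx=\lambda_{j,+}\cos jx,\qquad \mathfrak D\sin jx=\lambda_{j,-}\sin jx.$$

*All constants are uniform for $m$ in a compact subset of $(0,\infty)$.*

This contains Theorems 1.2 and 1.3 of [BFPT]. In their notation,

$$\mathfrak c=\kappa-1,\qquad \mathfrak r_0^0=r_{0,+},\qquad \mathfrak r_j^{\pm j}=\mathfrak r_{-j}^{\mp j}=\tfrac12\langle j\rangle(r_{j,+}\pm r_{j,-})\quad(j\ge1).$$

There, (3) is proved for $s_0\le s\le s_1$ with $\delta$ depending on $s_1$. Here $\delta$ does not depend on $s$. Their stability result, Theorem 1.1, is deduced in Section 7.

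### Previous proofs

The original proof [BFPT] uses a tame pseudodifferential calculus, a block diagonalization to high order, Szegő projectors and a quantitative Egorov theorem. It ends with a KAM scheme in an algebra of "Bony-smoothing couples".

The simplest alternative I know is due to Chatzikaleas and Smulevici [CS]. They replace the Egorov analysis by quasi-periodic null coordinates, an idea I adopt. They then reduce the equation to constant coefficients up to a pseudodifferential remainder of order $-1$, and leave the final diagonalization to the literature. Their coordinate change mixes time and space, so it is not itself a family of maps of the phase space as in (c).

Both papers quote the tame Arnold–Moser straightening theorem of [FGMP].

### What is new

Three short arguments replace the remaining machinery.

1. One energy estimate for a change of Cauchy surface turns null coordinates into a tame map of the phase space (Section 4).
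2. Laplace's classical factorization removes all first order terms by an exact formula, with no symbolic expansion (Section 5).
3. The diagonalization rests on one recursive inequality in a Banach algebra. All its tame estimates follow afterwards from a choice of weight (Section 6).

Several other devices are borrowed. Slowly converging KAM schemes are due to Rüssmann; see [P]. The matrix norms are variants of the decay norms in [BBM]. The measure estimate follows [BFPT].

No small divisor theorem is quoted: we also prove the straightening lemma, following the scheme of [FGMP]. We use only standard calculus inequalities and the global well-posedness of linear wave equations with smooth coefficients, with smooth dependence on parameters.

## 2. Conventions

The loss $\mu$ depends only on $\nu,\tau$ and is enlarged finitely many times. The constant $\delta$ is decreased finitely many times. Hypothesis (2) refers to their final values. Implicit constants never depend on $\gamma$, $\omega$ or the $a_i$. They depend on $m$ only through upper bounds for $m$ and $1/m$.

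Functions and matrices are defined for all $\omega\in\Lambda$. Only the conjugation identities require non-resonance.

### Functions

For a function on $\mathbb T^{\nu+1}$ depending on $\omega$, and an integer $k\ge2$, let

$$\|f\|_k=\sup_\omega\|f(\omega)\|_{C^k}+\gamma\sup_{\omega\ne\omega'}\frac{\|f(\omega)-f(\omega')\|_{C^{k-1}}}{|\omega-\omega'|}.$$

We use the following classical inequalities. See [H, Appendix A] for the $C^k$ bounds; the Lipschitz parts follow from them by the mean value formula.

* **Products.** $\|fg\|_k\lesssim_k\|f\|_k\|g\|_2+\|f\|_2\|g\|_k$.
* **Smooth functions.** If $F$ is smooth near $0$, $F(0)=0$ and $\|f\|_2$ is small, then $\|F(f)\|_k\lesssim_k\|f\|_k$.
* **Compositions.** If $h$ is $\mathbb R^{\nu+1}$-valued and $\|h\|_2$ is small, then $\mathrm{id}+h$ has an inverse $\mathrm{id}+\tilde h$, and
$$\|\tilde h\|_k\lesssim_k\|h\|_k,\qquad \|f\circ(\mathrm{id}+h)\|_k\lesssim_k\|f\|_k+\|h\|_k\|f\|_2.$$

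The smallness required does not depend on $k$.

For $p=0,1,2$, write $f=O_p$ if $\|f\|_k\lesssim_k\gamma^{-p}\varepsilon_{k+\mu}$ for all $k\ge2$. By (2), such an $f$ has $\|f\|_2\lesssim\delta$. Hence $O_p$ is stable under derivatives, products, smooth functions vanishing at $0$, and composition with $(\mathrm{id}+O_p)^{\pm1}$. For example, the wave speed satisfies

$$c:=\sqrt{1-a_2}=1+O_0.$$

Call a family of operators **tame** if it satisfies the bound (3), on $\mathbb T$ and on $\mathbb T^{\nu+1}$. By (2), products of tame families are tame. Multiplication by a constant plus $O_p$ is tame.

### Small divisors

For $\theta>0$ let $\chi_\theta(d)=d/\max(|d|,\theta)^2$. This function is odd, and equals $1/d$ when $|d|\ge\theta$.

**Lemma 1.** *Let $d(\omega)=\omega\cdot\ell+\kappa(\omega)M+r(\omega)$ be real, with $M$ constant, $\kappa\ge\frac12$, and $\operatorname{Lip}\kappa,\ |r|,\ \operatorname{Lip}r\le1$. If $0<g<1$ and $\theta=g\langle\ell\rangle^{-\tau}$, then*

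$$\sup|\chi_\theta(d)|+g\operatorname{Lip}\chi_\theta(d)\le9g^{-1}\langle\ell\rangle^{2\tau+1}.$$

*Proof.* We have $|\chi_\theta|\le1/\theta$ and

$$|\chi_\theta(d)-\chi_\theta(d')|\le\frac{|d-d'|}{\max(|d|,\theta)\max(|d'|,\theta)}.$$

This is an equality if $|d|$ and $|d'|$ lie on the same side of $\theta$. Otherwise squaring reduces it to $(d^2-\theta^2)(d'^2-\theta^2)\le0$.

Since $|M|\le2(|d(\omega)|+|\ell|+1)$, we get $|d(\omega)-d(\omega')|\le(2|d(\omega)|+6\langle\ell\rangle)|\omega-\omega'|$. Therefore $\operatorname{Lip}\chi_\theta(d)\le2/\theta+6\langle\ell\rangle/\theta^2$. ∎

Let $R_\kappa$ be the Fourier multiplier on $\mathbb T^{\nu+1}$ with symbol $-i\chi_\theta(\omega\cdot\ell+\kappa j)$, where $\theta=\gamma\langle\ell\rangle^{-\tau}$. It inverts $\omega\cdot\partial_\varphi+\kappa\partial_x$ on the modes with $|\omega\cdot\ell+\kappa j|\ge\theta$. It preserves real functions, and exchanges even and odd functions of $(\varphi,x)$.

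Fix an integer $q\ge2\tau+\nu+5$. Summing the Fourier series and using Lemma 1 gives

$$\|R_\kappa f\|_{k+1}\lesssim_k\gamma^{-1}\|f\|_{k+q}. \tag{4}$$

## 3. Straightening the characteristics

**Lemma 2.** *There are a real number $\kappa(\omega)=1+O_0$ and a real function $\beta_+=O_1$, odd in $(\varphi,x)$, such that*

$$(\omega\cdot\partial_\varphi+c\partial_x)(x+\beta_+)=\kappa \tag{5}$$

*whenever*

$$|\omega\cdot\ell+\kappa j|\ge2\gamma\langle\ell\rangle^{-\tau}\quad\text{for all }(\ell,j)\in\mathbb Z^{\nu+1}\setminus\{0\}. \tag{6}$$

Note that (G1) and (G2) imply (6).

*Proof.* Let $\Pi_N$ be a standard smooth, even Fourier cutoff to $|\ell|+|j|\le N$, with symbol $1$ near the origin. For integers $p\ge0$,

$$\|\Pi_Nf\|_{k+p}\lesssim_{k,p}N^p\|f\|_k,\qquad \|(1-\Pi_N)f\|_k\lesssim_{k,p}N^{-p}\|f\|_{k+p}.$$

Put $N_n=N_0^{(3/2)^n}$, $\kappa_0=1$ and $f_0=c-1$. Define

$$h_n=-R_{\kappa_n}\Pi_{N_n}f_n,\qquad \kappa_{n+1}=\kappa_n+\hat f_n(0),$$

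$$f_{n+1}(\varphi,x+h_n)=(1-\Pi_{N_n})f_n+f_n\partial_xh_n.$$

Inductively, $f_n$ is even and $h_n$ is odd. Let $u_n(k)=\gamma^{-1}N_n^{2q+2}\|f_n\|_k$.

Suppose $u_i(2)\le1$ for $i\le n$. For $N_0$ large, $\kappa_n$ satisfies the hypotheses of Lemma 1. Then (4) gives $\|h_n\|_{k+1}\lesssim_k\gamma^{-1}N_n^q\|f_n\|_k$. In particular $\|h_n\|_3$ is small, so $f_{n+1}$ is well defined and

$$\|f_{n+1}\|_k\lesssim_{k,p}N_n^{-p}\|f_n\|_{k+p}+\gamma^{-1}N_n^q\|f_n\|_2\|f_n\|_k.$$

Taking $p=0$ gives $\|f_n\|_k\le C_k^n\|f_0\|_k$. Taking next $p=3q+4$ gives

$$u_{n+1}(k)\le t_n(k)\big(\gamma^{-1}\|f_0\|_{k+3q+4}+u_n(k)\big),\qquad t_n(k)=C_k^{n+1}/N_n, \tag{7}$$

with a new $C_k$ that is independent of $N_0$.

Fix $N_0$ so large that $t_n(2)\le\frac12$ for all $n$. Then take $\delta$ so small that $\gamma^{-1}N_0^{2q+2}\|f_0\|_{3q+6}\le1$. By (7), the bound $u_n(2)\le1$ holds for all $n$.

For each $k$ we have $\sum_nt_n(k)<\infty$, so (7) also gives $\sup_nu_n(k)\lesssim_k\gamma^{-1}\|f_0\|_{k+3q+4}$. Hence

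$$\kappa_n\to\kappa=1+O_0,\qquad f_n\to0,\qquad \sum_n\|h_n\|_k\lesssim_k\gamma^{-1}\varepsilon_{k+\mu}.$$

Define $\beta_0=0$ and $\beta_{n+1}=\beta_n+h_n(\varphi,x+\beta_n)$. As long as $\|\beta_n\|_2$ is small,

$$\|\beta_{n+1}-\beta_n\|_k\lesssim_k\|h_n\|_k+\|h_n\|_2\|\beta_n\|_k.$$

The case $k=2$ shows that $\|\beta_n\|_2\lesssim\delta$ for all $n$. The discrete Gronwall inequality then shows that $\beta_n$ converges in every norm to an odd function $\beta_+=O_1$.

Finally assume (6). Since $|\kappa-\kappa_n|\le2\gamma N_n^{-2q-2}\le\gamma N_n^{-\tau-1}$, we have $|\omega\cdot\ell+\kappa_nj|\ge\gamma\langle\ell\rangle^{-\tau}$ for $0<|\ell|+|j|\le N_n$. Therefore

$$(\omega\cdot\partial_\varphi+\kappa_n\partial_x)h_n=\hat f_n(0)-\Pi_{N_n}f_n.$$

By induction and the chain rule, $(\omega\cdot\partial_\varphi+c\partial_x)(x+\beta_n)=\kappa_n+f_n(\varphi,x+\beta_n)$. Let $n\to\infty$. ∎

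## 4. Null coordinates as a map of the phase space

### The coordinates

This subsection follows the idea of [CS]. Put

$$\beta_-(\varphi,x)=\beta_+(-\varphi,x)=-\beta_+(\varphi,-x),\qquad \alpha=\frac{\beta_--\beta_+}{2\kappa},\qquad \beta=\frac{\beta_++\beta_-}2,$$

$$\rho_\pm=\frac c\kappa(1+\partial_x\beta_\mp),\qquad \Theta_\zeta(\varphi,x)=(\varphi+\zeta\omega\alpha,\ x+\zeta\beta)\quad(0\le\zeta\le1).$$

With $L=(\omega\cdot\partial_\varphi)^2-c^2\partial_x^2+a_1\partial_x$, define $A_\pm$ and $V$ by

$$A_\pm\circ\Theta_1=\pm\frac{a_1+L\beta_\mp}{2\kappa\rho_+\rho_-},\qquad V\circ\Theta_1=\frac{m+a_0}{\rho_+\rho_-}.$$

Then $\alpha$, $\beta$, $\rho_\pm-1$, $A_\pm$ and $V-m$ are all $O_1$.

The function $\alpha$ is odd in $\varphi$ and even in $x$, and $\beta$ has the opposite parities. So $\Theta_1$ commutes with the reflections in $\varphi$ and in $x$. Each reflection also commutes with $L$ and exchanges $\rho_+$ with $\rho_-$. Hence $V$ is even in each variable, and

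$$A_-(\varphi,x)=A_+(\varphi,-x)=-A_+(-\varphi,x). \tag{8}$$

Assume (6) for the rest of this section. Let $(1)_\varphi$ denote equation (1) with coefficients evaluated at $(\varphi+\omega t,x)$. Introduce

$$T=t+\alpha(\varphi+\omega t,x),\qquad X=x+\beta(\varphi+\omega t,x),\qquad Z_\pm=\partial_T\pm\kappa\partial_X.$$

The map $(t,x)\mapsto(T,X)$ is uniformly $C^1$-close to the identity, so it is a diffeomorphism of $\mathbb R\times\mathbb T$. It satisfies $(\varphi+\omega T,X)=\Theta_1(\varphi+\omega t,x)$.

By (5), the functions $\xi_\pm=X\mp\kappa T=x+\beta_\pm\mp\kappa t$ solve $(\partial_t\pm c\partial_x)\xi_\pm=0$. In the coordinates $(\xi_+,\xi_-)$ we have $Z_\pm=\pm2\kappa\,\partial/\partial\xi_\mp$. Write $\psi(t,x)=\Psi(T,X)$. The chain rule gives

$$(\partial_t\pm c\partial_x)\psi=\rho_\pm Z_\pm\Psi. \tag{9}$$

It also shows that $(1)_\varphi$, divided by $\rho_+\rho_-$, is

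$$Z_+Z_-\Psi+A_+Z_+\Psi+A_-Z_-\Psi+V\Psi=0, \tag{10}$$

with coefficients evaluated at $(\varphi+\omega T,X)$.

### Changing the Cauchy surface

Both equations are globally well posed. We may therefore define a linear bijection of $C^\infty(\mathbb T,\mathbb C^2)$ by

$$\mathcal T(\varphi):\ \mathcal C_1(\psi,\psi_t)|_{t=0}\longmapsto\mathcal C_\kappa(\Psi,\Psi_T)|_{T=0}.$$

**Lemma 3.** *The family $\mathcal T$ has type $+$, and $\mathcal T^{\pm1}$ are tame. For every smooth solution of $(1)_\varphi$ and every $t_0$,*

$$\mathcal C_\kappa(\Psi,\Psi_T)|_{T=t_0}=\mathcal T(\varphi+\omega t_0)\,\mathcal C_1(\psi,\psi_t)|_{t=t_0}. \tag{11}$$

*Proof.* If $\psi$ corresponds to $\Psi$ at phase $\varphi$, then $\psi(t_0+\cdot)$ corresponds to $\Psi(t_0+\cdot)$ at phase $\varphi+\omega t_0$. This is (11).

By the parities of $\alpha$ and $\beta$, the correspondence commutes with space reflection and with the simultaneous reversal of time and phase. It also commutes with complex conjugation. So $\mathcal T$ has type $+$.

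For the estimates, put $J=(\Psi,Z_+\Psi,Z_-\Psi)$. Equation (10) gives

$$J_T=\kappa\Gamma J_X+BJ,\qquad \Gamma=\operatorname{diag}(0,1,-1),\qquad B=\begin{pmatrix}0&\frac12&\frac12\\-V&-A_+&-A_-\\-V&-A_+&-A_-\end{pmatrix}.$$

Restrict $J$ to a family of circles joining $\{T=0\}$ to $\{t=0\}$:

$$J^\zeta(\varphi,x)=J\big(\zeta\alpha(\varphi,x),\ x+\zeta\beta(\varphi,x)\big),\qquad0\le\zeta\le1.$$

With the diagonal matrix $H=\beta I+\kappa\alpha\Gamma$, we have

$$\partial_\zeta J^\zeta=HJ_X+\alpha BJ,\qquad \partial_xJ^\zeta=(I+\zeta H_x)J_X+\zeta\alpha_xBJ.$$

Eliminating $J_X$ yields

$$\partial_\zeta J^\zeta=G\,\partial_xJ^\zeta+G_0J^\zeta,\qquad G=H(I+\zeta H_x)^{-1},\quad G_0=(\alpha I-\zeta\alpha_xG)\,(B\circ\Theta_\zeta). \tag{12}$$

Here $G$ is real and diagonal, and $G,G_0=O_1$ uniformly in $\zeta$. Thus (12) is a symmetric hyperbolic system. We can read it on $\mathbb T$ for fixed $\varphi$. If the Cauchy data depend smoothly on $\varphi$, we can also read it on $\mathbb T^{\nu+1}$.

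On either torus, for $s\ge s_0$,

$$\big\|[\langle\nabla\rangle^s,G]\partial_xu\big\|_{L^2}\lesssim_s\|G\|_{H^{s_0}}\|u\|_{H^s}+\|G\|_{H^s}\|u\|_{H^{s_0}}.$$

This follows from $|\langle n\rangle^s-\langle n'\rangle^s|\lesssim_s|n-n'|\langle n'\rangle^{s-1}+|n-n'|^s$, Young's inequality, and $s_0>\frac{\nu+1}2+1$.

Apply $\langle\nabla\rangle^s$ to (12), pair with $\langle\nabla\rangle^sJ^\zeta$, and integrate the principal term by parts. We obtain

$$\Big|\frac d{d\zeta}\|J^\zeta\|_{H^s}^2\Big|\lesssim_s\|J^\zeta\|_{H^s}\big(\|J^\zeta\|_{H^s}+\gamma^{-1}\varepsilon_{s+\mu}\|J^\zeta\|_{H^{s_0}}\big).$$

Gronwall's inequality, first for $s=s_0$ and then for general $s$, gives

$$\|J^\zeta\|_{H^s}\lesssim_s\|J^{\zeta'}\|_{H^s}+\gamma^{-1}\varepsilon_{s+\mu}\|J^{\zeta'}\|_{H^{s_0}}\qquad\text{for all }\zeta,\zeta'\in[0,1].$$

By (9), the two endpoints are

$$J^0=(\Psi,\ \Psi_T\pm\kappa\Psi_X)|_{T=0},\qquad J^1=\big(\psi,\ \rho_\pm^{-1}(\psi_t\pm c\psi_x)\big)|_{t=0}.$$

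On either torus, the $H^s$ norms of $\mathcal C_\kappa(\psi,v)$ and of $\mathcal C_1(\psi,v)$ are equivalent to that of $(\psi,\psi_x,v)$. Multiplication by $c$, $\rho_\pm$ or their reciprocals is tame. Hence $\mathcal T$ and $\mathcal T^{-1}$ are tame. ∎

## 5. Removing the first order terms

### Matrix norms

We use the real orthonormal basis of $L^2(\mathbb T,\mathbb C^2)$ indexed by $a=(\sigma,j,\eta)$. The sign $\sigma$ selects the component. The label $\eta=+$ stands for $\cos jx$ with $j\ge0$, and $\eta=-$ for $\sin jx$ with $j\ge1$. Write $a'=(\sigma',k,\eta')$ and $\bar a=(-\sigma,j,\eta)$.

Let $A_{aa'}(\ell)$ be the Fourier coefficients in $\varphi$ of the entries of $A(\varphi)$. Then $A$ has type $\pm$ exactly when

$$A_{aa'}=0\ \text{ for }\eta\ne\eta',\qquad A_{\bar a\bar a'}(-\ell)=\overline{A_{aa'}(\ell)}=\pm A_{aa'}(\ell). \tag{13}$$

For a scalar function of $\omega$, put $|f|_*=\sup|f|+\gamma^{3/2}\operatorname{Lip}f$. For a weight $w\ge1$ on $\mathbb Z^{\nu+1}$, define

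$$A^\sharp(\ell,h)=\sup_{j-k=h}\ \sum_{\sigma,\sigma',\eta,\eta'}|A_{aa'}(\ell)|_*,\qquad |A|_w=\sum_{\ell,h}w(\ell,h)A^\sharp(\ell,h).$$

We write $|A|_s$ when $w=(1+|\ell|+|h|)^s$, $s\ge0$. These norms have the following properties.

**(N1)** Since $(AB)^\sharp\le A^\sharp*B^\sharp$, we have $|AB|_w\le|A|_w|B|_w$ for every submultiplicative weight $w$. For the same reason,

$$|AB|_s\lesssim_s|A|_s|B|_0+|A|_0|B|_s,\qquad |A^n|_s\le n^{s+1}|A|_0^{n-1}|A|_s.$$

Hence $|(I+A)^{-1}-I|_s\lesssim_s|A|_s$ whenever $|A|_0\le\frac12$.

**(N2)** By Young's inequality, $\|Au\|_{H^s}\lesssim_s|A|_0\|u\|_{H^s}+|A|_s\|u\|_{L^2}$, both on $\mathbb T$ and on $\mathbb T^{\nu+1}$.

**(N3)** A fixed bounded Fourier multiplier in $x$ has $|A|_s\lesssim1$. Since $D_j/D_k\lesssim1+|j-k|$, we have $|DAD^{-1}|_s\lesssim|A|_{s+1}$.

**(N4)** Multiplication by $f$ satisfies $|f|_s\lesssim_s\|f\|_{\lceil s\rceil+\nu+3}$. Indeed, its entries are combinations of the coefficients $\hat f(\ell,\pm j\pm k)$, and $j+k\ge|j-k|$.

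For an operator, write $A=O_2$ if $|A|_s\lesssim_s\gamma^{-2}\varepsilon_{s+\mu}$ for all $s\ge0$. We use the same notation for scalar-valued operators.

### Laplace's factorization

From now on we rename $(T,X)$ as $(t,x)$. On coefficients, $Z_\pm$ acts as $\omega\cdot\partial_\varphi\pm\kappa\partial_x$. Let $\mathcal N_0=\operatorname{diag}(i\kappa D,-i\kappa D)$.

**Lemma 4.** *There are $K$ of type $+$ and $P$ of type $-$, with $K=O_2$ and $DP=O_2$, that have the following property. If (6) holds and $\Psi$ is a smooth solution of (10) at phase $0$, then $U'=(I+K(\omega t))\,\mathcal C_\kappa(\Psi,\Psi_t)$ solves*

$$\partial_tU'=(\mathcal N_0+P(\omega t))U'. \tag{14}$$

*Proof.* **Definitions.** By (8), $A_-$ is odd in $(\varphi,x)$, so it has zero mean. Put

$$g_-=R_\kappa A_-,\qquad g_+(\varphi,x)=g_-(\varphi,-x)=g_-(-\varphi,x).$$

Then $g_\pm=O_2$ by (4). Under (6) we have $Z_\mp g_\pm=A_\pm$.

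Let $\pi_0$ be the mean in $x$. Let $\partial_x^{-1}$ be the multiplier equal to $1/(ij)$ for $j\ne0$ and to $0$ for $j=0$. Given a pair $(\Psi,v)$, define

$$W_\pm=e^{g_\pm}(v\pm\kappa\Psi_x+A_\mp\Psi),\qquad V_\pm=e^{g_\pm}(V-Z_\mp A_\mp-A_+A_-),$$

$$\Psi'=\pi_0\Psi+\frac{\partial_x^{-1}(W_+-W_-)}{2\kappa},\qquad v'=\frac{W_++W_-}2,$$

$$F_1=\pi_0(v-v')-\frac{\partial_x^{-1}\big((V_+-V_-)\Psi\big)}{2\kappa},\qquad F_2=\kappa^2m\Psi'-\frac{V_++V_-}2\Psi.$$

With $U=\mathcal C_\kappa(\Psi,v)$, define $K$, $Q$ and $P$ by

$$\mathcal C_\kappa(\Psi',v')=(I+K)U,\qquad \mathcal C_\kappa(F_1,F_2)=QU,\qquad P=Q(I+K)^{-1}.$$

**The equation.** Assume (6), let $\Psi$ solve (10), and take $v=\Psi_t$. Then

$$Z_\mp W_\pm=e^{g_\pm}(Z_\mp+A_\pm)(Z_\pm+A_\mp)\Psi=-V_\pm\Psi.$$

That is, $\partial_tW_\pm=\pm\kappa\partial_xW_\pm-V_\pm\Psi$. Subtracting and adding these two equations gives

$$\partial_t\Psi'=v'+F_1,\qquad \partial_tv'=-\kappa^2D^2\Psi'+F_2.$$

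This is (14).

**The estimates.** Each of $v$, $\Psi$, $\Psi_x$ and $D\Psi$ is a bounded multiplier applied to $U$, up to a factor $\kappa^{-1}$. So $W_\pm-(v\pm\kappa\Psi_x)$ is an $O_2$ operator applied to $U$. Since $\Psi=\pi_0\Psi+\partial_x^{-1}\Psi_x$, the same holds for $D(\Psi'-\Psi)$ and $v'-v$. Hence $K=O_2$, and $(I+K)^{-1}-I=O_2$ by (N1).

Next, $V_\pm=\kappa^2m+O_2$, the multipliers $D^2\pi_0$ and $D\partial_x^{-1}$ are bounded, and $D(f\Psi)=(DfD^{-1})D\Psi$. So $D^2F_1$ and $DF_2$ are $O_2$ operators applied to $U$. Thus $DQ=O_2$, and therefore $DP=O_2$.

**The types.** All the formulas are real. Either reflection, in $x$ or in $\varphi$, exchanges $V_+$ and $V_-$.

By (8), reflecting $(\Psi,v)$ in $x$ replaces $W_\pm(x)$ by $W_\mp(-x)$. It therefore reflects $\Psi'$, $v'$, $F_1$ and $F_2$.

The substitution $(\varphi,v)\mapsto(-\varphi,-v)$ replaces $W_\pm$ by $-W_\mp$. It therefore replaces $(\Psi',v',F_1,F_2)$ by $(\Psi',-v',-F_1,F_2)$. So $K$ has type $+$, while $Q$ and $P$ have type $-$. ∎

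## 6. Diagonalization

Put $b=2\tau+4$. By Lemma 4 and (2), after enlarging $\mu$,

$$\gamma^{-3/2}|DP|_b\lesssim\delta. \tag{15}$$

**Lemma 5.** *There are real functions $r_{j,\eta}$ on $\Lambda$ and an invertible family $\Phi$ of type $+$ such that*

$$D_j|r_{j,\eta}|_*\lesssim|DP|_b,\qquad |\Phi^{\pm1}-I|_s\lesssim_s\gamma^{-3/2}|DP|_{s+b}\quad(s\ge0).$$

*Let $\lambda_{j,\eta}=\kappa D_j+r_{j,\eta}$ and $\mathcal N=\operatorname{diag}(i\sigma\lambda_{j,\eta})$. If (G3) and (G4) hold, then*

$$\omega\cdot\partial_\varphi\Phi+\Phi\mathcal N=(\mathcal N_0+P)\Phi. \tag{16}$$

The index $(j,\eta)=(0,-)$ does not occur in the basis. We set $r_{0,-}=r_{0,+}$.

*Proof.* **The iteration.** Start from $\mathcal N_0$ and $P_0=P$. Suppose that $P_n$ has type $-$, and that $\mathcal N_n=\operatorname{diag}(i\sigma\lambda^n_{j,\eta})$ with real $\lambda^n_{j,\eta}=\kappa D_j+r^n_{j,\eta}$. Put

$$d^n_{aa'}(\ell)=\omega\cdot\ell-\sigma\lambda^n_{j,\eta}+\sigma'\lambda^n_{k,\eta'},\qquad \theta_\ell=\gamma^{3/2}\langle\ell\rangle^{-\tau}.$$

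Let $P_n^>$ be the part of $P_n$ with $|\ell|>2^{n+1}$. Let $[P_n]$ be the diagonal matrix with entries $(P_n)_{aa}(0)$. Define

$$(Y_n)_{aa'}(\ell)=-i\chi_{\theta_\ell}\big(d^n_{aa'}(\ell)\big)\,(P_n-P_n^>)_{aa'}(\ell),$$

$$\mathcal N_{n+1}=\mathcal N_n+[P_n],\qquad P_{n+1}=(I+Y_n)^{-1}\big(P_n^>+P_nY_n-Y_n[P_n]\big). \tag{17}$$

The function $\chi_\theta$ is odd, and $d^n_{\bar a\bar a'}(-\ell)=-d^n_{aa'}(\ell)$. By (13), $Y_n$ has type $+$ and $P_{n+1}$ has type $-$. Also by (13), $(P_n)_{aa}(0)$ is purely imaginary and changes sign with $\sigma$. So $\mathcal N_{n+1}$ has the required form.

**Convergence.** Let $w\ge1$ be *any* submultiplicative weight. Set

$$w_n=2^b\max(1,2^{-n}|\ell|)^b\,w,\qquad \|A\|_{(n)}=m^{-1/2}|DA|_{w_n}.$$

Each $w_n$ is submultiplicative and $D_j\ge\sqrt m$. Hence

$$|A|_{w_n}\le\|A\|_{(n)},\qquad \|AB\|_{(n)}\le\|A\|_{(n)}\|B\|_{(n)}.$$

The norms decrease with $n$, and

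$$\|P_n^>\|_{(n+1)}\le2^{-b}\|P_n\|_{(n)}.$$

Define

$$e_n=9\gamma^{-3/2}\,2^{(n+1)(2\tau+1)}\|P_n\|_{(n)}.$$

We claim that $e_0\le2^{-b-1}$ implies $e_n\le2^{-n}e_0$ for all $n$.

Assume this up to step $n$. Then $|r^n_{j,\eta}|_*\le\sum_{i<n}\|P_i\|_{(i)}\le\frac12\gamma^{3/2}$. So Lemma 1 applies with $g=\gamma^{3/2}$, and gives $\|Y_n\|_{(n)}\le e_n$. By (17) and a Neumann series,

$$\|P_{n+1}\|_{(n+1)}\le\frac{2^{-b}+2e_n}{1-e_n}\|P_n\|_{(n)}\le2^{-2\tau-2}\|P_n\|_{(n)}.$$

Thus $e_{n+1}\le e_n/2$, which proves the claim.

It follows that $r^n_{j,\eta}$ converges to a limit $r_{j,\eta}$. The products $\Phi_n=(I+Y_0)\cdots(I+Y_{n-1})$ converge to a limit $\Phi$, and their inverses converge too. Moreover

$$m^{-1/2}D_j|r_{j,\eta}-r^n_{j,\eta}|_*\le2\|P_n\|_{(n)},\qquad |\Phi^{\pm1}-I|_w\lesssim e_0, \tag{18}$$

with constants independent of $w$. For the constant weight $w\equiv1$, the hypothesis on $e_0$ follows from (15). This proves the bound on $r_{j,\eta}$, and the bound on $\Phi^{\pm1}$ for $s=0$.

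**Tame estimates.** The iteration (17) does not depend on $w$, so we are free to choose $w$ now. Let $s>0$, and assume $P\ne0$. Take $C_s\ge1$ with $(1+t)^s\le2+C_st^s$ for all $t\ge0$. Choose

$$w=\Big(1+\frac{|\ell|+|h|}{N}\Big)^s,\qquad\text{where}\quad N^s=C_s\frac{|DP|_{s+b}}{|DP|_b}\ge1.$$

This weight is submultiplicative, and

$$|DP|_{w_0}\le2^b\big(2|DP|_b+C_sN^{-s}|DP|_{s+b}\big)=3\cdot2^b|DP|_b.$$

So $e_0\lesssim\gamma^{-3/2}|DP|_b$ with a constant independent of $s$. The same $\delta$ therefore works for all $s$, and (18) gives

$$|\Phi^{\pm1}-I|_s\le N^s|\Phi^{\pm1}-I|_w\lesssim C_s\gamma^{-3/2}|DP|_{s+b}.$$

**The conjugacy.** Assume (G3) and (G4). Let $\eta=\eta'$ and $(\ell,a)\ne(0,a')$. The limiting divisor then satisfies $|d^\infty_{aa'}(\ell)|\ge2\theta_\ell$. For $|\ell|\le2^{n+1}$, (18) gives

$$|d^n_{aa'}(\ell)-d^\infty_{aa'}(\ell)|\le4\|P_n\|_{(n)}\le\gamma^{3/2}2^{-(n+1)\tau}\le\theta_\ell.$$

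So $\chi_{\theta_\ell}(d^n)=1/d^n$ on all these entries. This means

$$\omega\cdot\partial_\varphi Y_n-\mathcal N_nY_n+Y_n\mathcal N_n=P_n-P_n^>-[P_n].$$

Together with (17), this gives

$$\omega\cdot\partial_\varphi Y_n+(I+Y_n)(\mathcal N_{n+1}+P_{n+1})=(\mathcal N_n+P_n)(I+Y_n).$$

By induction, $\omega\cdot\partial_\varphi\Phi_n+\Phi_n(\mathcal N_n+P_n)=(\mathcal N_0+P)\Phi_n$. Passing to the limit in each Fourier coefficient of each entry gives (16). Since every $|\Phi|_s$ is finite, (16) holds as an identity on smooth functions. ∎

## 7. Proof of the theorem

### Parts (a) and (c)

The bounds in (a) follow from Lemmas 2, 4 and 5.

For $\omega\in\mathcal G$ put

$$\mathfrak F=\Phi^{-1}(I+K)\,\mathcal T.$$

Each factor has type $+$. Each factor and its inverse is tame, by Lemmas 3–5, (N1) and (N2). Extending by density gives (3).

Let $\mathcal U(t)$ be the propagator of (1) in the variable $U$. By (11), (14) and (16),

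$$\mathfrak F(\omega t)\,\mathcal U(t)=e^{t\mathcal N}\,\mathfrak F(0) \tag{19}$$

on smooth data, and hence on $H^s$. Since $\mathfrak F$ is invertible and $\mathcal N=\operatorname{diag}(i\mathfrak D,-i\mathfrak D)$, this proves (c).

### Part (b)

We may assume that $\gamma$ is small, since otherwise the bound is trivial. By (a) and (2),

$$|\kappa-1|+\operatorname{Lip}\kappa+\operatorname{Lip}r_{j,\eta}\lesssim\delta,\qquad |r_{j,\eta}|\lesssim\delta\gamma^{3/2}/\langle j\rangle.$$

Each of (G1)–(G4) bounds from below a function $d=\omega\cdot\ell+\kappa M+r$, where $M$ is constant and $|r|+\operatorname{Lip}r\lesssim\delta$.

If $\ell=0$, then $|M|\ge\min(1,\,2D_0,\,D_1-D_0)>0$. These conditions therefore hold on all of $\Lambda$.

Let $\ell\ne0$ and $\theta\le1$. If the set $\{|d|<\theta\}$ is not empty, then $|M|\lesssim|\ell|$. Choose $i$ with $|\ell_i|\ge|\ell|/\nu$. For $\delta$ small, $d$ is monotone in $\omega_i$, with slope at least $|\ell|/(2\nu)$ in absolute value. By Fubini's theorem,

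$$\big|\{\omega\in\Lambda:|d|<\theta\}\big|\lesssim\theta/|\ell|. \tag{20}$$

So (G1) removes measure $\lesssim\gamma\sum_{\ell\ne0}|\ell|^{-\nu-1}\lesssim\gamma$. In (G2) and (G3), only $O(|\ell|^2)$ indices matter for each $\ell$. These conditions remove measure $\lesssim\gamma\sum_{\ell\ne0}|\ell|^{1-\tau}\lesssim\gamma$.

For (G4), fix $\ell$ and $h=j-k$. Only $|h|\lesssim|\ell|$ matters. Put $j_*=\gamma^{-1/2}|\ell|^{\nu+1}$.

* By (20), the pairs with $\min(j,k)<j_*$ remove measure $\lesssim j_*\gamma^{3/2}|\ell|^{-\tau-1}=\gamma|\ell|^{\nu-\tau}$.
* Suppose $\min(j,k)\ge j_*$. The derivative of $\sqrt{x^2+m}-x$ is at most $m/(2x^2)$ in absolute value, so
$$|\lambda_{j,\eta}-\lambda_{k,\eta}-\kappa h|\lesssim|h|j_*^{-2}+\gamma^{3/2}j_*^{-1}\lesssim\gamma|\ell|^{-\nu-1}.$$
All these pairs remove subsets of the single set $\{|\omega\cdot\ell+\kappa h|<C\gamma|\ell|^{-\nu-1}\}$. By (20), it has measure $\lesssim\gamma|\ell|^{-\nu-2}$.

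Summing over $h$ and $\ell$, condition (G4) removes measure

$$\lesssim\gamma\sum_{\ell\ne0}\big(|\ell|^{\nu+1-\tau}+|\ell|^{-\nu-1}\big)\lesssim\gamma.$$

The theorem is proved. ∎

### Stability

**Corollary** ([BFPT, Theorem 1.1], with a threshold independent of $s$). *There is $\bar s=\bar s(\nu)$ with the following property. If $\varepsilon_{\bar s}$ is small enough, then for all $\omega$ outside a set of measure $O(\varepsilon_{\bar s}^{1/4})$ and all $s\ge(\nu+7)/2$, every solution of (1) with data in $H^{s+1}\times H^s$ is almost periodic and satisfies*

$$\sup_{t\in\mathbb R}\big(\|\psi(t)\|_{H^{s+1}}+\|\psi_t(t)\|_{H^s}\big)\le C\big(\|\psi(0)\|_{H^{s+1}}+\|\psi_t(0)\|_{H^s}\big).$$

*The constant $C$ depends on $s$ and on the coefficients.*

*Proof.* The case $\varepsilon_{\bar s}=0$ is trivial. Otherwise apply the theorem with $\tau=2\nu+5$, $s_0=(\nu+7)/2$, $\bar s=s_0+\mu$ and $\gamma=\varepsilon_{\bar s}^{1/4}$. The bound follows from (3) and (19), because $e^{t\mathcal N}$ is an isometry of $H^s$.

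By (19), $U(t)=\mathfrak F(\omega t)^{-1}e^{t\mathcal N}\mathfrak F(0)U(0)$. Replacing $\mathfrak F(0)U(0)$ by its partial Fourier sums gives continuous quasi-periodic functions of $t$. They converge to $U$ in $H^s$, uniformly in $t$. Hence $U$ is almost periodic. ∎
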